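\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{Characteristic Operators of Periodic Evolutionary Systems\\ via Two Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
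In this paper, we give a short proof of the theorem of Lentjes and de Wolff that a closable operator $\A$, obtained from a maximal operator by imposing an abstract boundary condition, admits a characteristic operator $\Delta$. We show that, after normalization at a single point, $zI-\A$ and $\Delta(z)$ take the forms $I-UV$ and $I-VU$ with the same bounded operators $U$ and $V$. The required equivalence is then a classical identity between $2\times2$ matrices. The argument dispenses with the auxiliary operator of the original proof and with one of its six hypotheses. It also yields the spectral relations between $\A$ and $\Delta$, and the known results on the Floquet exponents of equations with finite delay, with infinite delay and of mixed type.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The stability of a periodic solution is usually decided by the spectrum of a linearization, and one would like to describe this spectrum without first solving the linearized equation. Consider, for instance, the functional differential equation
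\begin{equation}\tag{FDE}\label{eq:FDE}
 \dot x(t)=L(t)x_t,
\end{equation}
where $x_t(\theta)=x(t+\theta)$ lies in a space $X$ of $\C^n$-valued functions and $L(t):X\to\C^n$ is linear and $T$-periodic in $t$. A number $z$ is a \emph{Floquet exponent} if \eqref{eq:FDE} has a solution $e^{zt}q(t)$ with $q\neq0$ of period $T$. This says that $q$ is annihilated by the operator
\begin{equation}\label{eq:DeltaFDE}
 (\Delta(z)q)(t)=\dot q(t)+zq(t)-L(t)[\theta\mapsto e^{z\theta}q(t+\theta)].
\end{equation}
The Floquet exponents are also the eigenvalues of $\A=\partial_\theta-\partial_t$, acting on $T$-periodic $X$-valued functions $\varphi$ subject to $\varphi(t)'(0)=L(t)\varphi(t)$. It is natural to ask whether $\Delta$ carries the remaining spectral data of $\A$ as well.

For autonomous equations, Kaashoek and Verduyn Lunel \cite{KVL92} answered this question by an equivalence after extension between the generator and a characteristic matrix. For periodic equations, characteristic matrices are available when delay and period are suitably related \cite{HVL93,KVL22}, or for a bounded part of the spectral problem \cite{SS11}. The operator \eqref{eq:DeltaFDE}, which has neither restriction, appears in the work of Bosschaert et al.\ \cite{BLSK25}. Recently, Lentjes and de Wolff \cite{LdW26} proved an equivalence of the form
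\begin{equation}\label{eq:equivalence}
 \mat{\Delta(z)}{0}{0}{I_{\tilde X}}=F(z)\mat{I_{\tilde Z}}{0}{0}{zI-\A}E(z),\qquad \forall z\in\Omega,
\end{equation}
for an abstract class of closable operators $\A$ containing the one above. This is the central theorem of their paper, see \cite[Section 3.2]{LdW26}. Their proof, the only one known to us, rests on nine preparatory results. It introduces a second operator $\hat\A$ on a product space, establishes an equivalence for $\hat\A$, and splits the domain of $\hat\A$ by a projection. The bijectivity and closability of $E(z)$ and $F(z)$ are then checked from their entries.

The aim of the present paper is to replace this construction by two identities. For a suitable fixed point $z_0$ we find bounded operators $U(z)$ and $V$, and an isomorphism $C(z)$, such that
\begin{equation}\label{eq:two}
 \Delta(z)=\bigl(I-VU(z)\bigr)\Delta(z_0),\qquad
 zI-\A=C(z)\bigl(I-U(z)V\bigr)(z_0I-\A).
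\end{equation}
Since $I-VU$ and $I-UV$ are always equivalent after extension, \eqref{eq:equivalence} follows.

The tools behind \eqref{eq:two} are not new. The parametrization $P(z)$ of the kernel of the maximal operator in Lemma \ref{lem:basic} is the Dirichlet operator of Greiner \cite{Gre87}, see also \cite[Lemma 3.4]{AE18}. Formula \eqref{eq:G} is a resolvent formula of Krein type, see for example \cite{Ryz09}. Both occur in \cite{LdW26}, as does the operator $P(z_0)\Delta(z_0)^{-1}$. The passage between $I-UV$ and $I-VU$ is the matrix form of Jacobson's lemma and a special case of Schur coupling \cite{BGKR08,ET17}. The closest use of it that we know is by Adler and Engel \cite[Theorem 2.3]{AE18}, who characterize, for each fixed $z$, the spectrum of boundary perturbations of a closed operator. In a similar spirit, Diekmann and Verduyn Lunel \cite{DVL91} obtained the multiplicity theorem for autonomous delay equations from Weinstein--Aronszajn determinants. Our contribution is the observation that \eqref{eq:two} holds for the non-closed operators of \cite{LdW26} and gives their theorem in full.

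\subsection{Challenges and overview}

The first challenge in proving \eqref{eq:equivalence} is that $\A$ is not closed, so that resolvents are defined only on dense subspaces. We handle this by working on one such subspace throughout. The second challenge is that $E(z)$ is unbounded in general. In \eqref{eq:two}, the unbounded operators occur only as constant outer factors. As a result, $E(z)$ and $F(z)$ are products of triangular and diagonal matrices whose bijectivity, holomorphy and closability can be read off.

Section \ref{sec:definitions} recalls the definitions. The proof of the main result (Theorem \ref{thm:main}) consists of Lemma \ref{lem:UV} and Sections \ref{subsec:setting} and \ref{subsec:equivalence}, and it uses no result from \cite{LdW26}. The spectral consequences are derived in Section \ref{subsec:spectral} and applied to \eqref{eq:FDE} in Section \ref{sec:applications}. We do not revisit the statements of \cite{LdW26} on the auxiliary operator $\hat\A$, or those on characteristic operators that do not arise from this scheme.

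\section{Characteristic operators for closable operators}\label{sec:definitions}

All Banach spaces are complex, and subspaces carry the induced norm unless stated otherwise. We write $\Dom(W)$, $\Ker(W)$ and $\Ran(W)$ for the domain, kernel and range of a linear operator $W$. An \emph{isomorphism} between normed spaces is a bounded linear bijection with bounded inverse.

A closable operator $W$ in a Banach space is called \emph{invertible} if it is injective, has dense range, and $W^{-1}$ is bounded on $\Ran(W)$. Passing to limits in the graph shows that this holds precisely when the closure $\overline W$ is bijective. For a closable operator $A$ in $\bX$, the resolvent set $\rho(A)$ consists of all $z$ for which $zI-A$ is invertible, and $\sigma(A)\coloneqq\C\setminus\rho(A)$. Thus $\rho(A)=\rho(\overline A)$ is open, and $R(z,A)\coloneqq(zI-A)^{-1}$ is a restriction of the resolvent of $\overline A$. In particular, it is holomorphic in the operator norm. We denote by $\bX_A$ the space $\Dom(\overline A)$ with the graph norm, in which $\Dom(A)$ is dense.

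Let $\Omega\subseteq\C$ be open. An operator-valued function $W$ on $\Omega$ is \emph{closable} if its values are closable. It is \emph{holomorphic} if its values have a common domain and $z\mapsto W(z)x$ is holomorphic for each $x$ in that domain. If $W$ acts in a single Banach space, then $\rho(W)$ is the set of $z\in\Omega$ at which $W(z)$ is invertible. The following is the definition of \cite[Sections 2.2 and 2.3]{LdW26}, written out in full.

\begin{definition}\label{def:char}
Let $\A$ be a closable operator in $\bX$, and let $\Delta$ be a holomorphic closable function on $\Omega$ whose values are operators in $\bY$ with domain $\Y$. Then $\Delta$ is a \emph{characteristic operator} for $\A$ on $\Omega$ if \eqref{eq:equivalence} holds for some Banach space $Z$, dense subspaces $\tilde X\subseteq\bX$ and $\tilde Z\subseteq Z$, and functions $E$ and $F$ with the following properties:
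\begin{enumerate}
 \item $E(z)$ is a bijection from $\Y\oplus\tilde X\subseteq\bY\oplus\bX$ onto $\tilde Z\oplus\Dom(\A)\subseteq Z\oplus\bX_\A$.
 \item $F(z)$ is a bijection between $z$-independent subspaces of $Z\oplus\bX$ and $\bY\oplus\bX$, and its domain contains $\tilde Z\oplus\Ran(zI-\A)$.
 \item $E$, $F$, $E(\cdot)^{-1}$ and $F(\cdot)^{-1}$ are holomorphic and closable. \hfill$\lozenge$
\end{enumerate}
\end{definition}

We will need one classical identity.

\begin{lemma}\label{lem:UV}
Let $U:\tilde Z\to\tilde X$ and $V:\tilde X\to\tilde Z$ be bounded operators between normed spaces. Then
\[
 \mat{I-VU}{0}{0}{I}=F_0\mat{I}{0}{0}{I-UV}E_0,
\]
where
\[
 F_0\coloneqq\mat{I}{-V}{0}{I}\mat{I}{0}{U}{I},\qquad
 E_0\coloneqq\mat{I}{V}{0}{I}\mat{I}{0}{-U}{I}
\]
are isomorphisms of $\tilde Z\oplus\tilde X$.
\end{lemma}

\begin{proof}
Multiplying out gives
\[
 \mat{I}{V}{0}{I}\mat{I-VU}{0}{0}{I}\mat{I}{0}{U}{I}
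 =\mat{I}{V}{U}{I}
 =\mat{I}{0}{U}{I}\mat{I}{0}{0}{I-UV}\mat{I}{V}{0}{I}.
\]
Each triangular factor is inverted by changing the sign of its off-diagonal entry.
\end{proof}

\section{The general scheme by factorization}\label{sec:scheme}

\subsection{The operators $\A$ and $\Delta$}\label{subsec:setting}

Let $\bX$ and $\bY$ be Banach spaces. In \cite{LdW26} they are spaces of periodic functions, but this plays no role here. Let $D$ be a closable operator in $\bX$, let $K$ be a closable operator from $\bX$ to $\bY$, and let $M:\bX\to\bY$ be bounded. We assume the following, keeping the labels of \cite{LdW26}:
\begin{itemize}
 \item[(H1)] There is a bounded linear bijection $\iota$ from a subspace $\Y\subseteq\bY$ onto $\Ker(D)$.
 \item[(H2)] $D$ has a restriction $D_0$ with $\Dom(D)=\Ker(D)\oplus\Dom(D_0)$, and $\Omega$ is a nonempty open subset of $\rho(D_0)$.
 \item[(H3)] $\Dom(D)\subseteq\Ran(zI-D_0)$ for every $z\in\Omega$.
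 \item[(H4)] $\Dom(D)\subseteq\Dom(K)$, and $K$ is bounded on $\Dom(D_0)$.
\end{itemize}
Put $B\coloneqq MD-K$ on $\Dom(D)$. The operator of interest is the restriction
\[
 \A\coloneqq D|_{\Ker(B)},
\]
which is closable because $D$ is. For $z\in\Omega$ we abbreviate $R(z)\coloneqq R(z,D_0)$ and define on $\Y$
\begin{equation}\label{eq:defDelta}
 P(z)\coloneqq-D_0R(z)\iota=\iota-zR(z)\iota,\qquad \Delta(z)\coloneqq(zM-K)P(z).
\end{equation}
These are the operators $\A$ and $\Delta$ of \cite[Section 3.1]{LdW26}. The remaining two hypotheses of that paper are:
\begin{itemize}
 \item[(H5)] $\Dom(D)\subseteq\Ran(zI-\A)$ for every $z\in\rho(\A)\cap\Omega$.
 \item[(H6)] $\Ran(\Delta(z_0))=\Ran(B)$ for some $z_0\in\rho(\Delta)$.
\end{itemize}
We shall use (H6) but not (H5). Finally, we set
\[
 \tilde X\coloneqq\Dom(D)+\Ran(D)\subseteq\bX,\qquad \tilde Z\coloneqq\Ran(B)\subseteq\bY.
\]

\begin{lemma}\label{lem:basic}
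For all $z,w\in\Omega$, the following statements hold:
\begin{enumerate}
 \item $\Ran(zI-D_0)=\tilde X$, and $R(z):\tilde X\to\tilde X$ and $BR(z):\tilde X\to\tilde Z$ are bounded.
 \item $P(z)$ is a bounded bijection from $\Y$ onto $\Ker(zI-D)$, and $\Delta(z)=BP(z)$ is closable.
 \item $P(w)=\bigl(I+(z-w)R(w)\bigr)P(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The range of $zI-D_0$ is clearly contained in $\tilde X$. It contains $\Dom(D)$ by (H3), and hence $D_0\varphi=z\varphi-(zI-D_0)\varphi$ for all $\varphi\in\Dom(D_0)$. As $\Ran(D_0)=\Ran(D)$ by (H2), it equals $\tilde X$. The operator $BR(z)=M(zR(z)-I)-KR(z)$ is bounded by (H4).

For the second statement, write $\varphi\in\Dom(D)$ uniquely as $\iota q+\varphi_0$ with $q\in\Y$ and $\varphi_0\in\Dom(D_0)$. Then $(zI-D)\varphi=z\iota q+(zI-D_0)\varphi_0$ vanishes exactly when $\varphi_0=-zR(z)\iota q$, that is, when $\varphi=P(z)q$. On $\Ker(zI-D)$ we have $B=zM-K$, so $\Delta(z)=BP(z)$. If $q_m\to0$ and $\Delta(z)q_m\to p$, then $P(z)q_m\to0$ and $KP(z)q_m\to-p$. Since $K$ is closable, $p=0$.

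For the third statement, let $\varphi=P(z)q$. The vector $\varphi+(z-w)R(w)\varphi$ is annihilated by $wI-D$, and its component in $\Ker(D)$ is $\iota q$. It therefore equals $P(w)q$.
\end{proof}

By the first two statements, for $\psi\in\tilde X$ the solutions of $(zI-D)\varphi=\psi$ are precisely the vectors
\begin{equation}\label{eq:solutions}
 \varphi=R(z)\psi+P(z)q\quad(q\in\Y),\qquad\text{and for these}\qquad B\varphi=BR(z)\psi+\Delta(z)q.
\end{equation}

\subsection{The two factorizations and the equivalence}\label{subsec:equivalence}

We can now prove the theorem of Lentjes and de Wolff.

\begin{theorem}\label{thm:main}
Under \textup{(H1)--(H4)} and \textup{(H6)}, the function $\Delta$ from \eqref{eq:defDelta} is a characteristic operator for $\A$ on $\Omega$.
\end{theorem}

\begin{proof}
Take $Z=\bY$. The subspace $\tilde X$ is dense in $\bX$ by Lemma \ref{lem:basic}. By (H6), $\tilde Z$ is dense in $\bY$ and $\Delta(z_0):\Y\to\tilde Z$ is a bijection with bounded inverse. Define the bounded operators
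\begin{align*}
 V&\coloneqq BR(z_0):\tilde X\to\tilde Z,\\
 U(z)&\coloneqq(z-z_0)P(z)\Delta(z_0)^{-1}:\tilde Z\to\tilde X,\\
 C(z)&\coloneqq(zI-D_0)R(z_0)=I+(z-z_0)R(z_0):\tilde X\to\tilde X.
\end{align*}
Here $C(z)$ is an isomorphism with inverse $(z_0I-D_0)R(z)=I-(z-z_0)R(z)$. The functions $U$, $C$ and $C(\cdot)^{-1}$ are holomorphic in the operator norm because $R$ is.

\textbf{Step 1:} We factorize $\Delta(z)$. Lemma \ref{lem:basic} gives $P(z_0)=C(z)P(z)$. Applying $B$ to both sides, we obtain
\begin{equation}\label{eq:factorDelta}
 \Delta(z)=\Delta(z_0)-(z-z_0)VP(z)=\bigl(I-VU(z)\bigr)\Delta(z_0).
\end{equation}
In particular, the closable function $\Delta$ is holomorphic.

\textbf{Step 2:} We factorize $zI-\A$. Let $\psi\in\tilde X$. By \eqref{eq:solutions} at $z_0$, exactly one solution of $(z_0I-D)\varphi=\psi$ satisfies $B\varphi=0$, namely the one with $q=-\Delta(z_0)^{-1}V\psi$. Hence $z_0I-\A:\Dom(\A)\to\tilde X$ is a bijection with bounded inverse
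\begin{equation}\label{eq:G}
 G\coloneqq R(z_0)-P(z_0)\Delta(z_0)^{-1}V.
\end{equation}
Since $\A G=z_0G-I$, the operator $G$ is an isomorphism from $\tilde X$ onto $\Dom(\A)\subseteq\bX_\A$. Using $P(z_0)=C(z)P(z)$ once more, we find
\begin{equation}\label{eq:factorA}
 (zI-\A)G=I+(z-z_0)G=C(z)\bigl(I-U(z)V\bigr).
\end{equation}

\textbf{Step 3:} Let $E_0(z)$ and $F_0(z)$ be the matrices of Lemma \ref{lem:UV} for $U(z)$ and $V$. That lemma, together with \eqref{eq:factorDelta} and \eqref{eq:factorA}, yields \eqref{eq:equivalence} with
\begin{equation}\label{eq:EF}
 F(z)\coloneqq F_0(z)\mat{I}{0}{0}{C(z)^{-1}},\qquad
 E(z)\coloneqq\mat{I}{0}{0}{G}E_0(z)\mat{\Delta(z_0)}{0}{0}{I}.
\end{equation}
All factors are bijective. Thus $F(z)$ is a bijection of $\tilde Z\oplus\tilde X\supseteq\tilde Z\oplus\Ran(zI-\A)$, and $E(z)$ is a bijection from $\Y\oplus\tilde X$ onto $\tilde Z\oplus\Dom(\A)$. The last factor of $E(z)$ is constant and has a bounded inverse. Every other factor is an isomorphism that is holomorphic in the operator norm, as is its inverse. Consequently $E$, $F$ and their inverses are holomorphic, and $F(z)$, $F(z)^{-1}$ and $E(z)^{-1}$ are bounded, hence closable. Finally, the product of the first two factors of $E(z)$ extends by continuity to an isomorphism $\bY\oplus\bX\to\bY\oplus\bX_\A$. Composing it with the closed operator $\overline{\Delta(z_0)}\oplus I_\bX$ gives a closed extension of $E(z)$.
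\end{proof}

\begin{remark}
In \cite{LdW26} it is assumed in addition that (H5) holds, that $\iota^{-1}$ and $D_0^{-1}$ are bounded, that $\Ker(D)\neq\{0\}$ and that $\Omega=\rho(D_0)$. Theorem \ref{thm:main} therefore contains the original statement. \hfill$\lozenge$
\end{remark}

\subsection{Spectral properties}\label{subsec:spectral}

Let $W$ be a holomorphic operator-valued function. Vectors $q_0\neq0,q_1,\dots,q_{k-1}$ in its domain form a \emph{Jordan chain} of length $k$ at $\sigma$ if
\[
 W(z)\sum_{j=0}^{k-1}(z-\sigma)^jq_j=\mathcal O(|z-\sigma|^k).
\]
For $W(z)=zI-\A$ this means $(\A-\sigma I)q_j=q_{j-1}$, where $q_{-1}\coloneqq0$. The \emph{rank} of $q_0$ is the supremum of the lengths of the chains that start with it. The geometric multiplicity is $\dim\Ker(W(\sigma))$, and the ascent is the supremum of all ranks. The partial multiplicities are the ranks of a basis of $\Ker(W(\sigma))$ whose members are chosen successively with maximal rank. Their sum is the algebraic multiplicity, and $\sigma$ is of \emph{finite type} if this sum is finite. If $W(z)$ is invertible on a punctured neighbourhood of $\sigma$, the \emph{pole order} at $\sigma$ is the least integer $r\geq0$ for which $|z-\sigma|^r\|W(z)^{-1}\|$ stays bounded as $z\to\sigma$, or $\infty$ if there is none. For $zI-\A$ and $\Delta$ this is the usual order in the Laurent expansion, by Cauchy's estimates.

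\begin{corollary}\label{cor:spectral}
Under the assumptions of Theorem \ref{thm:main}, the following statements hold:
\begin{enumerate}
 \item $\sigma(\A)\cap\Omega=\Omega\setminus\rho(\Delta)$, and the pole orders of $zI-\A$ and $\Delta$ agree at every isolated point of this set. For $z\in\rho(\Delta)$,
 \[
  R(z,\A)\psi=R(z)\psi-P(z)\Delta(z)^{-1}BR(z)\psi,\qquad\forall\psi\in\Ran(zI-\A).
 \]
 \item For $\sigma\in\Omega$, put $P_l\coloneqq(-R(\sigma))^lP(\sigma)$. Then
 \begin{equation}\label{eq:chains}
  \varphi_j=\sum_{l=0}^jP_lq_{j-l},\qquad j=0,\dots,k-1,
 \end{equation}
 is a one-to-one correspondence between the Jordan chains $(q_j)$ of $\Delta$ and $(\varphi_j)$ of $\A$ at $\sigma$. In particular, the geometric, partial and algebraic multiplicities and the ascents agree.
 \item If \textup{(H5)} holds, then $\Ran(zI-\A)=\tilde X$ and $\Ran(\Delta(z))=\tilde Z$ for all $z\in\rho(\Delta)$.
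\end{enumerate}
\end{corollary}

\begin{proof}
To prove the first statement, give $\Y$ the norm $\|\Delta(z_0)\cdot\|$. Since $\Delta(z_0)^{-1}$ and $\Delta(z)-\Delta(z_0)$ are bounded, this norm is equivalent to the graph norm of $\Delta(z)$, locally uniformly in $z$. By \eqref{eq:EF}, both $E(z)$ and $F(z)$ are now isomorphisms, locally uniformly in $z$. Note that the inverse of an injective operator $W$ has norm $1+\|W^{-1}\|$ when its values are measured in the graph norm of $W$. Hence \eqref{eq:equivalence} shows that $\Delta(z)$ is injective, has dense range, or has a bounded inverse exactly when $zI-\A$ does. It also shows that $1+\|\Delta(z)^{-1}\|$ and $1+\|R(z,\A)\|$ are comparable, with constants that are locally uniform on $\Omega$. This gives the claims on the spectrum and the pole orders. The resolvent formula is \eqref{eq:solutions} with $B\varphi=0$.

To prove the second statement, observe from Lemma \ref{lem:basic} that
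\[
 P(z)=\bigl(I+(z-\sigma)R(\sigma)\bigr)^{-1}P(\sigma),\qquad
 \Delta(z)=\Delta(\sigma)-(z-\sigma)BR(\sigma)P(z).
\]
As $BR(\sigma)$ is bounded, the Taylor coefficients of $P$ and $\Delta$ at $\sigma$ are $P_l$ and $BP_l$. By \eqref{eq:solutions}, vectors $\varphi_j\in\Dom(D)$ satisfy $(D-\sigma I)\varphi_j=\varphi_{j-1}$ precisely when $\varphi_j=P(\sigma)q_j-R(\sigma)\varphi_{j-1}$ for unique $q_j\in\Y$. This recursion is \eqref{eq:chains}. It follows that $B\varphi_j$ is the $j$th Taylor coefficient of $\Delta(z)\sum_i(z-\sigma)^iq_i$. So all $\varphi_j$ lie in $\Dom(\A)$ if and only if this function is $\mathcal O(|z-\sigma|^k)$. Thus $P(\sigma)$ is a linear bijection between the two eigenspaces that preserves ranks, and the multiplicities agree.

For the third statement, every $\psi\in\tilde X$ equals $(zI-\A)G\psi-(z-z_0)G\psi$, which lies in $\Ran(zI-\A)$ by (H5). Then $\Ran(\Delta(z))=\tilde Z$ by \eqref{eq:equivalence}.
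\end{proof}

\section{Applications to periodic functional differential equations}\label{sec:applications}

We treat the three classes of \cite[Section 4]{LdW26} simultaneously. The state space $X$ consists of continuous functions from an interval $J\ni0$ to $\C^n$.
\begin{itemize}
 \item \textbf{Finite delay:} $J=[-h,0]$, $X=C(J,\C^n)$ and $\Omega=\C$.
 \item \textbf{Infinite delay:} $J=(-\infty,0]$ and, for a fixed $\omega>0$, the space $X$ consists of those $f$ with $e^{\omega\theta}f(\theta)\to0$ as $\theta\to-\infty$. Its norm is $\sup_\theta e^{\omega\theta}|f(\theta)|$, and $\Omega=\{z:\Re z>-\omega\}$.
 \item \textbf{Mixed type:} $J=[r_-,r_+]$ with $r_-<0<r_+$, $X=C(J,\C^n)$ and $\Omega=\C$.
\end{itemize}
Let $T>0$ and let $L$ be $T$-periodic and continuous in the operator norm. Take the spaces of continuous $T$-periodic functions $\bX=C_T(\R,X)$ and $\bY=C_T(\R,\C^n)$, and let $\Y=C^1_T(\R,\C^n)$. A dot and a prime denote derivatives in $t$ and $\theta$. On $\Dom(D)=\Dom(K)=\{\varphi\in C^1_T(\R,X):\varphi'\in\bX\}$ we define
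\[
 D\varphi\coloneqq\varphi'-\dot\varphi,\qquad (K\varphi)(t)\coloneqq L(t)\varphi(t)-\dot\varphi(t)(0).
\]
Moreover, let $(M\varphi)(t)\coloneqq\varphi(t)(0)$, let $(\iota q)(t)(\theta)\coloneqq q(t+\theta)$, and let $D_0$ be the restriction of $D$ to $\Dom(D)\cap\Ker(M)$. Then $(B\varphi)(t)=\varphi(t)'(0)-L(t)\varphi(t)$, so $\A$ is the operator from the introduction. The next lemma is the method of characteristics, as in \cite[Section 4.1]{LdW26}.

\begin{lemma}\label{lem:FDE}
The operators $D$ and $K$ are closable and \textup{(H1)--(H4)} hold. Furthermore, $(P(z)q)(t)(\theta)=e^{z\theta}q(t+\theta)$, and $\Delta$ is given by \eqref{eq:DeltaFDE}.
\end{lemma}

\begin{proof}
If $\varphi_m\to0$ in $\bX$, then $D\varphi_m$ and $K\varphi_m$ tend to zero as distributions, so $D$ and $K$ are closable. On $\Dom(D_0)$ we have $(K\varphi)(t)=L(t)\varphi(t)$, which gives (H4). For $z\in\Omega$ and $\psi\in\bX$ put
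\[
 (S_z\psi)(t)(\theta)\coloneqq\int_\theta^0e^{z(\theta-s)}\psi(t+\theta-s)(s)\,ds.
\]
This is a bounded operator on $\bX$ that commutes with translations in $t$. For compact $J$ this is clear. For infinite delay, let $m(s)=\sup_te^{\omega s}|\psi(t)(s)|$, which tends to zero as $s\to-\infty$ because $\psi(\R)$ is compact in $X$. Then
\[
 e^{\omega\theta}|(S_z\psi)(t)(\theta)|\leq\int_\theta^0e^{(\Re z+\omega)(\theta-s)}m(s)\,ds,
\]
and the right-hand side is at most $\|\psi\|/(\Re z+\omega)$ and tends to zero as $\theta\to-\infty$. Continuity in $t$ follows from this bound and the uniform continuity of $\psi$.

Integrating the derivative of $s\mapsto e^{z(\theta-s)}\varphi(t+\theta-s)(s)$ gives
\begin{equation}\label{eq:characteristics}
 \varphi(t)(\theta)=e^{z\theta}(M\varphi)(t+\theta)+\bigl(S_z(zI-D)\varphi\bigr)(t)(\theta),\qquad\forall\varphi\in\Dom(D).
\end{equation}
For $z=0$, this shows that $\varphi=\iota M\varphi$ on $\Ker(D)$. Since $D\iota=0$ and $M\iota=I$, we obtain (H1) and the direct sum in (H2). By \eqref{eq:characteristics}, the bounded operator $S_z$ is a left inverse of $zI-D_0$. If $\psi\in C^1_T(\R,X)$, then $\varphi=S_z\psi$ satisfies $M\varphi=0$, $\dot\varphi=S_z\dot\psi$ and $\varphi'=z\varphi+\dot\varphi-\psi$. Hence $\Ran(zI-D_0)$ contains the dense subspace $C^1_T(\R,X)\supseteq\Dom(D)$, which completes (H2) and proves (H3). Finally, $MP(z)q=q$, so \eqref{eq:characteristics} gives the formula for $P(z)$, and \eqref{eq:DeltaFDE} follows from \eqref{eq:defDelta}.
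\end{proof}

We use the analytic Fredholm theorem \cite[Corollary XI.8.4]{GGK90} in the following form. Let $N$ be a holomorphic function on a connected open set $\Omega$ whose values are compact operators on a Banach space, and let $I-N(z)$ be bijective for some $z$. Then the set where $I-N(z)$ is not bijective has no accumulation point in $\Omega$, and $(I-N(\cdot))^{-1}$ has a pole at each of its points.

\begin{theorem}\label{thm:FDE}
In the case of mixed type, assume that $\rho(\Delta)\neq\emptyset$. Then, in all three cases, $\Delta$ is a characteristic operator for $\A$ on $\Omega$. The set $\sigma(\A)\cap\Omega$ consists of the Floquet exponents in $\Omega$ and has no accumulation point in $\Omega$. Each of its points $\sigma$ is an eigenvalue of finite type whose ascent equals the pole order of $\Delta$ at $\sigma$. The Jordan chains of $\A$ at $\sigma$ are
\[
 \varphi_j(t)(\theta)=e^{\sigma\theta}\sum_{l=0}^j\frac{\theta^l}{l!}q_{j-l}(t+\theta),\qquad j=0,\dots,k-1,
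\]
where $q_0,\dots,q_{k-1}$ runs through the Jordan chains of $\Delta$ at $\sigma$.
\end{theorem}

\begin{proof}
The operator $\Delta(z)$ is a bounded perturbation of $d/dt$, so it is closed. For real $z>0$, the inverse $p\mapsto\int_0^\infty e^{-zs}p(\cdot-s)\,ds$ of $d/dt+z$ has norm at most $1/z$. In the two cases with delay, the last term of \eqref{eq:DeltaFDE} has norm at most $\|L\|_\infty$ for such $z$. A Neumann series then shows that $z\in\rho(\Delta)$ when $z>\|L\|_\infty$. So in all cases there is a $z_0\in\rho(\Delta)$, and the closed operator $\Delta(z_0)$ maps onto $\bY$. Hence (H6) holds with $\tilde Z=\bY$, and Theorem \ref{thm:main} applies.

The operator $\Delta(z_0)^{-1}$ maps bounded sets to bounded subsets of $C^1_T(\R,\C^n)$, so it is compact on $\bY$ by the Arzel\`a--Ascoli theorem. Therefore $N(z)\coloneqq VU(z)$ is compact, and $N(z_0)=0$. Let $\Sigma$ be the discrete set provided by the analytic Fredholm theorem. By \eqref{eq:factorDelta}, we have $\Delta(z)^{-1}=\Delta(z_0)^{-1}(I-N(z))^{-1}$ for $z\notin\Sigma$. For $\sigma\in\Sigma$, the kernel of $\Delta(\sigma)$ is nontrivial and finite-dimensional by the Fredholm alternative. Thus $\Sigma$ is the set of Floquet exponents in $\Omega$, and it equals $\sigma(\A)\cap\Omega$ by Corollary \ref{cor:spectral}.

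Let $r$ be the order of the pole of $(I-N(\cdot))^{-1}$ at $\sigma\in\Sigma$. It is also the pole order of $\Delta$, because $\Delta(z_0)^{-1}$ is injective. The polynomial $q(z)$ of a Jordan chain of length $k$ satisfies $q(z)=\Delta(z)^{-1}\Delta(z)q(z)=\mathcal O(|z-\sigma|^{k-r})$ and $q(\sigma)\neq0$, so $k\leq r$. Conversely, choose $p\in\bY$ such that the holomorphic function $(z-\sigma)^r(I-N(z))^{-1}p$ does not vanish at $\sigma$. Applying $\Delta(z_0)^{-1}$ to its first $r$ Taylor coefficients gives a Jordan chain of length $r$. Hence $\sigma$ is of finite type with ascent $r$. Corollary \ref{cor:spectral} transfers this to $\A$, and \eqref{eq:chains} gives the formula for $\varphi_j$.
\end{proof}

\begin{remark}
The Floquet exponents are invariant under translation by $2\pi i/T$. Theorem \ref{thm:FDE} therefore gives, for equations of mixed type with $\rho(\Delta)\neq\emptyset$, the spectral gap assumed in \cite{HVL08} and established in \cite{LdW26}. The condition $\rho(\Delta)\neq\emptyset$ cannot be omitted. Let $u\in C^1(\R)$ vanish outside $[0,3]$ and equal $1$ on $[1,2]$. Let $a$ and $b$ be the $3$-periodic functions that equal $\dot u$ on $[0,1]$ and on $[2,3]$, respectively, and vanish on the rest of $[0,3]$. Then $u$ solves $\dot x(t)=a(t)x(t+1)+b(t)x(t-1)$. So does $\sum_{k\in\mathbb Z}e^{3kz}u(t-3k)$, which shows that every $z\in\C$ is a Floquet exponent. \hfill$\lozenge$
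\end{remark}

\begin{remark}
A lemma in \cite[Section 3.2]{LdW26} asserts that $B=MD-K$ is closable. This fails for the operators above. For $v\in\C^n\setminus\{0\}$ and $\varphi_m(t)(\theta)=m^{-1}\sin(m\theta)v$, we have $\varphi_m\to0$ while $B\varphi_m\to v$. The original theorem is not affected, since its proof needs only the closability of certain compositions with $B$. Our proof makes no use of the assertion. \hfill$\lozenge$
\end{remark}

\section{Conclusion and outlook}\label{sec:conclusion}

The equivalence between $zI-\A$ and $\Delta(z)$ is an instance of the relation between $I-UV$ and $I-VU$. The factorizations \eqref{eq:two} also show why the Floquet spectrum is discrete: the operator $U(z)$ inherits compactness from $\Delta(z_0)^{-1}$.

Lentjes and de Wolff ask in \cite[Section 5]{LdW26} when $\Delta(z)$ is closed, and whether this depends on $z$. By \eqref{eq:defDelta} and (H4), the operator $\Delta(z)+K\iota=zMP(z)+zKR(z)\iota$ is bounded. Hence $\Delta(z)$ is closed for one $z\in\Omega$, and then for all, if and only if $K\iota$ is closed.

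Finally, (H4) enters the proof of Theorem \ref{thm:main} only to make $B$ well defined and $BR(z)$ bounded. This suggests trying the same factorizations on neutral equations and other problems in which $K$ is merely bounded in the graph norm on $\Dom(D_0)$.

\end{document}
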